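\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{para}[equation]{}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\kk}{\mathbf k}
\newcommand{\cc}{\mathbf c}
\newcommand{\e}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Connected components: a short proof]{Connected components of minuscule affine Deligne-Lusztig varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Kisin and Viehmann on the connected components of minuscule affine Deligne-Lusztig varieties. It applies to all unramified groups, in equal and in mixed characteristic. The basic case follows from Lang's theorem. The general case requires one further construction of curves, given by the same formula in every Dynkin type.
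\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be $\mathbb F_q((\e))$ or the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$. In the second case put $\e=p$. Let $L$ be the completed maximal unramified extension of $F$, with residue field $\kk$ and Frobenius $\sigma$, and let $\Gamma=\mathrm{Gal}(\kk/\mathbb F_q)$. Fix a connected reductive group $G$ over $\cO_F$, with a maximal torus and a Borel subgroup $T\subset B$, and put $K=G(\cO_L)$. To $b\in G(L)$ and a dominant $\mu\in X_*(T)$ one attaches
$$X_\mu(b)=\{gK\in G(L)/K : g^{-1}b\sigma(g)\in K\e^\mu K\}.$$

Write $w_G:G(L)\to\pi_1(G)$ for the Kottwitz homomorphism and $\kappa_G$ for the induced map to $\pi_1(G)_\Gamma$. Let $\nu$ be the dominant Newton point of $b$, and $\bar\mu$ the $\Gamma$-average of $\mu$. As in \cite{CKV}, we assume throughout that $[b]\in B(G,\mu)$. This means that $\kappa_G(b)=\mu$ and that $\bar\mu-\nu$ is a non-negative combination of simple coroots, and it is equivalent to $X_\mu(b)\ne\emptyset$ by \cite{RR} and \cite{Ga}. Choose $c_{b,\mu}\in\pi_1(G)$ with $(1-\sigma)c_{b,\mu}=w_G(b)-\mu$.

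Let $M_\nu$ be the centralizer of $\nu$, and take $b\in M_\nu(L)$ with Newton cocharacter $\nu$. One calls $(\mu,b)$ \emph{Hodge-Newton indecomposable} if $\kappa_H(b)\neq\mu$ in $\pi_1(H)_\Gamma$ for every proper standard Levi subgroup $H\supset M_\nu$ defined over $F$. Our aim is a new proof of the following result, \cite[Theorem 1.1]{CKV}.

\begin{ithm}\label{main}
Let $G^{\rm ad}$ be $F$-simple, $\mu$ minuscule, and $(\mu,b)$ Hodge-Newton indecomposable. If $\mu$ is not central, then
$$w_G:\pi_0(X_\mu(b))\longrightarrow c_{b,\mu}+\pi_1(G)^\Gamma$$
is bijective. If $\mu$ is central, then $[b]=[\e^\mu]$ and $X_\mu(b)\cong G(F)/G(\cO_F)$ is discrete.
\end{ithm}

For split groups over function fields this is due to Viehmann \cite{Vi}. The proof in \cite{CKV} classifies superbasic elements, computes with $\mathrm{GL}_h$, and then constructs connecting curves by a long analysis of Dynkin diagrams with Galois action. Nie \cite{N1} extended this method to non-minuscule $\mu$, replacing the superbasic computation by the theory of minimal length elements. He also records a gap in the last step of the original argument, which Chen closed by a further case analysis. Other groups and levels are treated in \cite{HZ}, \cite{Ha} and \cite{N3}. In mixed characteristic, Gleason, Lim and Xu \cite{GLX} settled the general case using diamonds, kimberlites, local models, the connectedness of period domains and $p$-adic Hodge theory.

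We do not recover these generalizations, but our proof of Theorem \ref{main} needs none of this machinery and no result of \cite{CKV}. Its inputs are Kottwitz's description of $\sigma$-conjugacy classes, Lang's theorem, and the basic geometry of the affine Grassmannian, which in mixed characteristic was established after \cite{CKV} in \cite{Zhu} and \cite{BS}. From the classification of root systems we use the list of diagram automorphisms, and one set of six weights in type $D_4$. There are three main simplifications.
\begin{enumerate}
\item For basic $b$, a smallest Iwahori orbit meeting a given component is a point (Proposition \ref{basic}). This proves the whole basic case at once.
\item One identity, \eqref{flip}, shows that the connecting curves lie in $X_\mu(b)$ and also computes their points at infinity. The root groups occurring in a curve need not commute with each other.
\item The combinatorics of the cocharacters to be connected is handled by averaging and induction on Euclidean distance (\S\ref{sec-trans}, \S\ref{sec-stab}).
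\end{enumerate}

Several ideas come from earlier work. The overall plan, the use of products of Frobenius translates of a root element, the decomposition \eqref{decomp}, and the contraction argument ending \S\ref{overview} are taken from \cite{Vi} and \cite{CKV}. Lemma \ref{lang} is a form of the known description of the Iwahori strata, see \cite{HV} and \cite{N2}. Playing properness against affineness is an idea of He and Zhou \cite{HZ}. The argument of \S\ref{sec-trans} was suggested by Ryser's interchange theorem \cite{Ry}.

Section \ref{sec2} fixes notation and a representative $b$. Section \ref{sec3} treats the basic case and reduces the theorem to a statement about points $\e^\la K$. These points are connected in Section \ref{sec4}.

\section{Affine Deligne-Lusztig varieties and the standard apartment}\label{sec2}

\subsection{The affine Grassmannian}

\begin{para}
Put $Y=X_*(T)$ and $V=Y\otimes\mathbb R$. Let $\Phi$, $\Delta$, $W$, $Q$ be the roots, the simple roots, the Weyl group and the coroot lattice. A subscript indicates the same objects for a standard Levi subgroup, which is always understood to be defined over $F$. A \emph{simple factor} is a $\sigma$-orbit of irreducible components of the root system. Fix an inner product on $V$ invariant under $W$ and $\sigma$.

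We identify $\la\in Y$ with the point $\e^\la K$ of $\Gr=G(L)/K$. An \emph{affine root} is a function $a=\alpha+i$ on $V$, with \emph{gradient} $\alpha\in\Phi$ and $i\in\mathbb Z$. Put $U_a=u_{-\alpha}(\e^i\cO_L)$, where the $u_\alpha$ parametrize the root groups. Then $U_a$ fixes $\la$ if and only if $a(\la)\ge0$. The groups $U_a$ and $U_{a'}$ commute if the sum of the gradients is neither zero nor a root. If it is a root and $\Phi$ is simply laced, their commutators lie in $U_{a+a'}$.

For $u=u_{-\alpha}(t)$ with $t\in\e^i\cO_L^\times$, put $u'=u_\alpha(t^{-1})\in U_{-a}$. With the usual normalization of $u_{\pm\alpha}$, a computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{sl2}
u\cdot\la=u'\cdot(\la+\alpha^\vee)\qquad\text{if }a(\la)=-1.
\end{equation}
\end{para}

\begin{para}
In both characteristics we view $\Gr$ as a perfect ind-scheme (\cite{Zhu}, \cite{BS}), and varieties and algebraic groups are taken up to perfection. The map $w_G$ is locally constant on $\Gr$. The Iwahori subgroup $I$ of an alcove $\cc\subset V$ is generated by $T(\cO_L)$ and the $U_a$ with $a>0$ on $\cc$. The orbits $I\la$, $\la\in Y$, partition $\Gr$. The orbit $I\la$ is an affine space, with one coordinate $u_{-\alpha}(\e^i[z])$ for each element $\alpha+i$ of
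$$E(\la)=\{a : a>0\text{ on }\cc,\ a(\la)<0\}.$$
Here $[z]$ is the Teichm\"uller lift of $z\in\kk$. The closure of $I\la$ is projective, and its boundary consists of orbits of smaller dimension.

From now on $\mu$ is minuscule. Say that $(gK,g'K)$ \emph{has type $\mu$} if $g^{-1}g'\in K\e^\mu K$. This is a closed, $G(L)$-invariant condition, which for $(\la,\la')$ means $\la'-\la\in W\mu$. Let $\ph=b\sigma$ act on $\Gr$, and on $G(L)$ by $g\mapsto b\sigma(g)b^{-1}$. Then
$$X:=X_\mu(b)=\{v\in\Gr:(v,\ph v)\text{ has type }\mu\}$$
is closed in $\Gr$ and stable under $G(L)^\ph$. We write $v\sim v'$ if $v$ and $v'$ lie in the same connected component of $X$. If $b$ normalizes $T$, then $\ph$ acts on $Y\subset V$ by an affine map, whose linear part we call $\ph_0$, and $\ph(U_a)=U_{\ph a}$ with $\ph a=a\circ\ph^{-1}$.
\end{para}

\begin{para}
In mixed characteristic, $\pi_0(X)$ is defined in \cite{CKV} by means of families over \emph{frames}. These are flat $p$-adically complete lifts $\mathscr A$, with a Frobenius lift, of smooth connected $\kk$-algebras $A$. The resulting components are the Zariski components \cite[Appendix]{HZ}, for the following reason.

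The ring $\mathscr A_\infty=\varinjlim_\sigma\mathscr A$ is a union of frames $\mathscr A_n$. It is henselian along $p$, and its completion is the ring of Witt vectors $\mathbb W(A^{\rm perf})$. So a family over $\mathscr A$ gives a morphism $\mathrm{Spec}\,A^{\rm perf}\to X$. Conversely, two points of a Zariski component are joined by a chain of images of smooth connected affine curves. After passing to \'etale covers, each is given by some $g\in G(\mathbb W(A^{\rm perf})[1/p])$. The subgroup $G(\mathscr A_\infty[1/p])$ is dense in this group \cite[Proposition 5.4.21]{GR}. So the same morphism is given by an element of some $G(\mathscr A_n[1/p])$, which is a family over a frame.
\end{para}

\subsection{The choice of $b$ and Hodge-Newton indecomposability}

\begin{para}\label{choice}
For a standard Levi subgroup $M$ put
$$\cc_M=\{v\in V:0<\pair\beta v<1\text{ for all positive }\beta\in\Phi_M\}.$$
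Each class $x\in\pi_1(M)=Y/Q_M$ contains exactly one $W_M$-orbit of $M$-minuscule elements, and exactly one element $\la_x$ of the closure of $\cc_M$. The differences $\la_x-\la_{x'}$ are $M$-minuscule. The stabilizer $\Omega_M$ of $\cc_M$ in $Y\rtimes W_M$ maps isomorphically to $\pi_1(M)$. Representatives in $M(L)$ of its elements are said to have \emph{length zero} in $M$.

By \cite[\S\S5--6]{Ko}, $[b]$ contains a basic element of $M_\nu(L)$ with Newton cocharacter $\nu$, and basic classes of $M_\nu$ are determined by $\kappa_{M_\nu}$. So this element can be taken of length zero in $M_\nu$. We fix a \emph{minimal} standard Levi subgroup $M\subset M_\nu$ such that $[b]$ contains an element of length zero in $M$ with Newton cocharacter $\nu$, and we let $b$ be such an element. Then $\ph$ preserves $\cc_M$.

Let $\cW=W_M\rtimes\langle\sigma\rangle\subset\mathrm{GL}(V)$, and let $v^\flat$ be the $\cW$-average of $v\in V$. Let $\chi$ be the sum of the positive coroots outside $M$. It is fixed by $\cW$, and $\pair\alpha\chi>0$ for positive $\alpha\notin\Phi_M$. Hence $(\alpha^\vee)^\flat=0$ only if $\alpha\in\Phi_M$.

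Some power $\ph^s$ is translation by $s\nu$. Averaging the points $\ph^iv-i\nu$ for some $v\in\cc_M$, and adding a generic multiple of $\chi$, we obtain a point
$$e\in\cc_M\quad\text{with}\quad\ph e=e+\nu$$
at which no affine root of $G$ vanishes. For every standard Levi subgroup $H$ with $M\subset H\subset M_\nu$, the alcove of $H$ containing $e$ is then $\ph$-stable.
\end{para}

\begin{lemma}\label{tau}
Let $\la\in Y\cap X$ and $\tau=\ph\la-\la\in W\mu$.
\begin{enumerate}
\item We have $\tau^\flat=\nu$.
\item The cocharacter $\tau$ is non-central on every simple factor of $M$.
\item Under the hypotheses of Theorem \ref{main}, with $\mu$ non-central, we have $\mu-\tau\notin Q_H$ for every proper standard Levi subgroup $H\supset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The average of the $\ph_0^i\tau$ is $\nu$, we have $\ph_0\in\cW$, and $\cW$ fixes $\nu$.

(2) After $\sigma$-conjugating $b$ by an element of length zero in $M$, we may assume $\la\in Q_M$. Then $\ph(0)\in W_M\tau$, as both are $M$-minuscule and have the same class. Write the image of $b$ in $\Omega_M$ as $\e^{\ph(0)}w$. If $\tau$ is central on a simple factor, then $w$ preserves the positive roots of that factor. So $b$ has length zero in the Levi subgroup obtained by omitting the factor, against the minimality of $M$.

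(3) Write $\bar\mu-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with $c_\alpha\geq0$. The element $\mu-\tau$ is a sum of simple coroots. By (1), for $\alpha\notin\Delta_M$ the number $c_\alpha$ is the mean of its coefficients on $\Gamma\alpha$. So it suffices to show that $Z=\{\alpha:c_\alpha=0\}$ is empty.

Let $\alpha\in Z$. If $\pair\alpha\nu>0$, the Levi subgroup $H'$ with simple roots $\Delta\setminus\Gamma\alpha$ contains $M_\nu$, and $\kappa_{H'}(b)=\tau=\mu$ in $\pi_1(H')_\Gamma$. This is excluded. Hence
$$0\le\pair\alpha{\bar\mu}=\sum_{\beta\neq\alpha}c_\beta\pair\alpha{\beta^\vee}\le0.$$
Thus $\pair\alpha{\bar\mu}=0$, and all neighbours of $\alpha$ lie in $Z$. As $Z$ is $\sigma$-stable and $G^{\rm ad}$ is simple, $Z=\Delta$. Then $\bar\mu$ is central, and so is the dominant cocharacter $\mu$, a contradiction.
\end{proof}

\section{The basic case}\label{sec3}

\subsection{Iwahori orbits}

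The results of this subsection will be applied to Levi subgroups, so here $G^{\rm ad}$ need not be simple. We assume only that $\mu$ is minuscule, that $b$ normalizes $T$, and that $\ph$ preserves an alcove $\cc$. Let $I$ be the Iwahori subgroup of $\cc$, and let $e\in\cc$.

\begin{lemma}\label{lang}
Let $C$ be a connected component of a non-empty intersection $X\cap I\la$. Then $\la\in X$, and $C$ contains $j\la$ for some $j\in I^\ph$. If $C$ is a point, then $E(\la)$ is $\ph$-stable.
\end{lemma}

\begin{proof}
Let $D=\{v\in I\cdot\ph\la:(\la,v)\text{ has type }\mu\}$. For $h\in I$ we have $h\la\in X$ if and only if $h^{-1}\ph(h)\cdot\ph\la\in D$. The set $D$ is non-empty, closed in $I\cdot\ph\la$, and $T(\cO_L)$-stable. The gradients of the elements of $E(\ph\la)$ are positive on $e-\ph\la$, so some cocharacter of $T$ contracts $I\cdot\ph\la$ to $\ph\la$. Hence $D$ is connected and contains $\ph\la$. In particular $\la\in X$.

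Let $\bar I$ be the quotient of $I$ by a $\ph$-stable congruence subgroup acting trivially on $I\la$. It is a connected algebraic group with Frobenius $\ph$. The stabilizers of $\la$ and $\ph\la$ in $\bar I$ are connected and have the same dimension. So $\tilde D=\{h\in\bar I:h\cdot\ph\la\in D\}$ is connected and contains $1$.

By Lang's theorem, $h\mapsto h^{-1}\ph(h)$ is a finite \'etale covering of $\bar I$, and $I^\ph\to\bar I^\ph$ is onto. Each connected component of the preimage of $\tilde D$ therefore maps onto $\tilde D$. It follows that $C$ meets $I^\ph\la$ and that $\dim C\geq\dim D$.

If $a\in E(\ph\la)\setminus E(\la)$, then $U_a$ fixes $\la$, so $D$ contains the infinite set $U_a\cdot\ph\la$. If $C$ is a point we thus get $\ph E(\la)=E(\ph\la)\subset E(\la)$. These finite sets have the same size.
\end{proof}

\begin{prop}\label{basic}
If $\mu$ is non-central on every simple factor of $G$, then the non-empty fibres of $w_G:X\to\pi_1(G)$ are connected.
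\end{prop}

\begin{proof}
Let $C$ be a connected component of $X$, and $I\la$ an orbit of least dimension meeting $C$. Then $C\cap I\la=C\cap\overline{I\la}$ is affine and projective, hence finite. By Lemma \ref{lang}, $\tau=\ph\la-\la$ lies in $W\mu$ and $E(\la)$ is $\ph$-stable.

Let $\cc'$ be the alcove containing $\la+t(e-\la)$ for small $t>0$. The affine roots which are positive on $\cc$ and negative on $\cc'$ are exactly those in $E(\la)$. So $\ph\cc'=\cc'$.

Suppose $E(\la)\neq\emptyset$. Then some $a\in E(\la)$ defines a wall of $\cc'$. Every $\ph^i\la$ lies in the closure of $\cc'$, and none lies on this wall. Consider the irreducible component of $\Phi$ containing the gradient of $a$, and the corresponding simplex factor of $\cc'$. All $\ph^i\la$ project to the vertex opposite to the wall. So all $\ph_0^i\tau$ are central on this component, and $\tau$ is central on a simple factor. This is a contradiction.

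Hence $E(\la)=\emptyset$, and $C$ contains the point $\la$, which lies in the closure of $\cc$. Such a point is determined by its class in $\pi_1(G)$.
\end{proof}

\subsection{Reduction to points of the apartment}

We return to the setting of \ref{choice}. Let $\Pi$ be the image of $W\mu$ in $\pi_1(M)$, and put
$$y_x=w_M(b)+\sigma x-x,\qquad \Lambda=\{x\in\pi_1(M):y_x\in\Pi\}.$$
The element $\ph\la_x-\la_x$ is $M$-minuscule of class $y_x$. So $\la_x\in X$ if and only if $x\in\Lambda$. Let $I\subset M_\nu(L)$ be the Iwahori subgroup of the alcove of $M_\nu$ containing $e$.

\begin{prop}\label{reduction}
For every $v\in X$ there are $j\in I^\ph$ and $x\in\Lambda$ with $v\sim j\la_x$.
\end{prop}

\begin{proof}
Let $N_\nu$ be the unipotent group whose roots are those with $\pair\alpha\nu>0$. By the Iwasawa decomposition, $v=uv_0$ with $u\in N_\nu(L)$ and $v_0\in M_\nu(L)K/K$. Let $\psi\in Y$ be a positive multiple of $\nu$, and put
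$$h_z=\psi([z])\,u^{-1}\ph(u)\,\psi([z])^{-1}.$$
This family in $N_\nu(L)$ extends to $z\in\mathbb A^1$, with $h_0=1$. A suitable power $\ph^s$ raises valuations in the root group of $\alpha$ by $s\pair\alpha\nu$. So the product
$$u_z=\bigl(h_z\,\ph(h_z)\,\ph^2(h_z)\cdots\bigr)^{-1}$$
converges $\e$-adically to a family over the perfect affine line. We have $u_z^{-1}\ph(u_z)=h_z$, $u_1=u$ and $u_0=1$.

The pair $(u_zv_0,\ph(u_zv_0))$ is a translate of $(v_0,h_z\ph v_0)$. For $z\neq0$ this is a translate of $(v_0,h_1\ph v_0)$, since $\psi([z])$ fixes $v_0$ and $\ph v_0$. So $u_zv_0\in X$ for $z\ne0$, and hence for all $z$. Thus $v\sim v_0$.

Now $v_0\in X^{M_\nu}_{\mu'}(b)\subset X$ for some $\mu'\in W\mu$. Lemma \ref{lang} for $M_\nu$ gives $v_0\sim j\la$ with $j\in I^\ph$ and $\la\in Y\cap X$. Let $x$ be the class of $\la$ in $\pi_1(M)$. By Lemma \ref{tau}(2) and Proposition \ref{basic} for $M$, we have $\la\sim\la_x$.
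\end{proof}

\section{Connecting points}\label{sec4}

\subsection{Three propositions and the proof of the theorem}\label{overview}

\begin{para}
From now on $G^{\rm ad}$ is simple. For $x,x'\in\Lambda$ write $x\sim x'$ if $\la_x\sim\la_{x'}$. An element $z\in\pi_1(M)^\Gamma$ corresponds to a $\ph$-fixed element of $\Omega_M$. By Lang's theorem for $T(\cO_L)$, it has a representative in $G(L)^\ph$, and this sends $\la_x$ to $\la_{x+z}$. Therefore
\begin{equation}\label{translate}
x\sim x'\ \Longrightarrow\ x+z\sim x'+z\qquad(z\in\pi_1(M)^\Gamma).
\end{equation}

For a standard Levi subgroup $H\supset M$ put $\bar Q_H=Q_H/Q_M$. Let $R\subset\pi_1(M)$ be the set of classes of the coroots outside $M$, and call the classes of positive coroots \emph{positive}. For $\xi\in R$ put $\xi_i=\sigma^{-i}\xi$, and let $n(\xi)$ be the size of its $\sigma$-orbit. Note that
$$y_{x+\xi_1+\dots+\xi_m}=y_x+\xi-\xi_m.$$
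\end{para}

\begin{prop}\label{moves}
Let $x\in\Lambda$ and $\xi\in R$ with $y_x+\xi\in\Pi$. Put $n=n(\xi)$.
\begin{enumerate}
\item If $0\le m<n$ and $y_x+\xi-\xi_m\in\Pi$, then $x\sim x+\xi_1+\dots+\xi_m$.
\item If $\xi$ is positive, then $x\sim x+\xi_1+\dots+\xi_n$.
\end{enumerate}
\end{prop}

\begin{prop}\label{trans}
Let $H\supset M$ be a standard Levi subgroup, and let $x,x'\in\Lambda$ with $x'-x\in\bar Q_H$. Then $x'\sim x+z$ for some $z\in\bar Q_H^\Gamma$.
\end{prop}

\begin{prop}\label{stab}
Let $(\mu,b)$ be Hodge-Newton indecomposable and $\mu$ non-central. Then $x\sim x+z$ for all $x\in\Lambda$ and $z\in\bar Q_G^\Gamma$.
\end{prop}

We first deduce the theorem from these statements.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be central. As $X\ne\emptyset$, the class $[b]$ meets $\e^\mu K$, so it contains $\e^\mu$ by Lang's theorem. For $b=\e^\mu$ the set $X$ is $\Gr^\sigma$. It is discrete, and it equals $G(F)/G(\cO_F)$, again by Lang's theorem.

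Let $\mu$ be non-central. The definition of $X$ gives $w_G(X)\subset c_{b,\mu}+\pi_1(G)^\Gamma$. The map $Y^\Gamma\to\pi_1(G)^\Gamma$ is onto, because $Q$ is a permutation lattice and so $H^1(\Gamma,Q)=0$. The set $\Lambda$ is non-empty by Proposition \ref{reduction}, and it is stable under $Y^\Gamma$. This proves surjectivity.

By Propositions \ref{trans} and \ref{stab}, the points $\la_x$, $x\in\Lambda$, with a given image in $\pi_1(G)$ lie in a single component $C$. By Proposition \ref{reduction}, it remains to show that $jC=C$ for $j\in I^\ph$. Let $j=j_-j_0j_+$ be the Iwahori factorization with respect to the standard parabolic subgroup with Levi factor $M$ and its opposite. By uniqueness, all three factors are fixed by $\ph$. Take $\la_x\in C$. Then $j_0$ fixes $\la_x$, and $j_\pm$ fixes $\la_x\mp i\chi=\la_{x\mp i\chi}$ for large $i$. These points lie in $C$, because $\chi\in Q^\Gamma$. So each factor preserves $C$.
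\end{proof}

\subsection{Minuscule cocharacters modulo $Q_M$}

\begin{para}
A \emph{lift} of $y\in\pi_1(M)$ is an $M$-minuscule element of $Y$ of class $y$. Given a lift of $y$, every $y'$ has a lift such that the sum of the two is a lift of $y+y'$: take it in the opposite Weyl chamber of $M$.

The lifts of an element of $\Pi$ lie in $W\mu$. The lifts of $\xi\in R$ are coroots. Indeed, if $\gamma^\vee$ has class $\xi$ and $\pair\beta{\gamma^\vee}\geq2$ for some $\beta\in\Phi_M$, then $\gamma^\vee-\beta^\vee$ is a shorter coroot of class $\xi$. We say that a root $\gamma$ lifts $\xi$ if $\gamma^\vee$ does.

For a lift $\tau$ of $y\in\Pi$, and for $\xi\in R$, we have
\begin{equation}\label{crit}
y+\xi\in\Pi\iff\pair\gamma\tau=-1\text{ for some root $\gamma$ lifting }\xi.
\end{equation}
Indeed, if $\pair\gamma\tau=-1$, then $\tau+\gamma^\vee=s_\gamma\tau$. Conversely, if $\tau+\gamma^\vee$ is a lift of $y+\xi\in\Pi$, then $\pair\gamma\tau+2\le1$.

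Call $\xi,\xi'\in R$ \emph{orthogonal} if every lift of $\xi$ is orthogonal to every lift of $\xi'$. In this case \eqref{crit} shows:
\begin{equation}\label{orth}
\text{if }y,\,y+\xi\in\Pi,\text{ then}\quad y\pm\xi'\in\Pi\iff y+\xi\pm\xi'\in\Pi.
\end{equation}

Let $d$ be the number of irreducible components of $\Phi$. They are permuted cyclically by $\sigma$. Each $\xi\in R$ belongs to one component, and $\xi_i$, $\xi_j$ belong to the same one if and only if $d\mid i-j$. We have $n(\xi)\in\{d,2d,3d\}$, and $\Phi$ is simply laced if $n(\xi)>d$.
\end{para}

\begin{lemma}\label{orbit}
Let $\xi\ne\xi'$ lie in the same $\sigma$-orbit in $R$, and let $y,\,y+\xi\in\Pi$.
\begin{enumerate}
\item If $\gamma,\gamma'$ lift $\xi,\xi'$, then $\gamma-\gamma'$ is neither zero nor a root.
\item If $y+\xi'\in\Pi$, then $y+\xi+\xi'\in\Pi$.
\item The classes $\xi$ and $\xi'$ are orthogonal if and only if $\xi+\xi'\notin R$.
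\item If $\xi+\xi'\in R$, then $y+\xi+\xi'\in\Pi$ or $y-\xi'\in\Pi$.
\end{enumerate}
Parts (1) and (3) do not require the existence of $y$.
\end{lemma}

\begin{proof}
If $\gamma-\gamma'$ is a root, then $n(\xi)>d$, so $\Phi$ is simply laced. The coroot $\gamma^\vee-\gamma'^\vee$ is killed by $\flat$, so it lies in $Q_M$, contrary to $\xi\ne\xi'$. This proves (1), and shows that $\pair{\gamma'}{\gamma^\vee}\le0$. Now (2) follows from \eqref{crit}.

If $\pair{\gamma'}{\gamma^\vee}<0$, then $\xi+\xi'\in R$. Conversely, let $\xi+\xi'\in R$. Again $\Phi$ is simply laced. Given $\gamma$, choose $\gamma'$ such that $\gamma^\vee+\gamma'^\vee$ is a lift of $\xi+\xi'$. It is a coroot, so $\pair{\gamma'}{\gamma^\vee}=-1$. This proves (3). For (4), take a lift $\tau$ of $y$, a root $\gamma$ as in \eqref{crit}, and this $\gamma'$. Then $\pair{\gamma'}{\tau+\gamma^\vee}=-1$ or $\pair{\gamma'}\tau=1$.
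\end{proof}

Call $\xi$ \emph{linked} if $n(\xi)>d$ and $\xi+\xi_d\in R$. By the lemma, two distinct elements $\xi_i$, $\xi_j$ fail to be orthogonal exactly when $\xi$ is linked and $d\mid i-j$.

\begin{lemma}\label{triality}
Let $\xi$ be linked with $n(\xi)=3d$, and let $\{\xi',\xi''\}=\{\xi_d,\xi_{2d}\}$. Suppose that $y$, $y+\xi$ and $y+\xi+\xi'$ lie in $\Pi$, and that $y+\xi-\xi''$ does not. Then
\begin{enumerate}
\item $\theta=\xi+\xi'+\xi''$ lies in $R$, and $y+\theta\in\Pi$;
\item $y+\xi'\in\Pi$ or $y-\xi''\notin\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $\xi$ has type $D_4$, and its three outer simple roots are not in $M$. The list of roots of $D_4$ shows that $\xi+\xi_d\in R$ only if the central simple root is in $M$ and $\xi,\xi',\xi''$ are, up to a common sign, the classes of the outer simple coroots. So $\theta\in R$.

Up to triality, a non-zero minuscule Weyl orbit of $D_4$ is $\{\pm e_1,\dots,\pm e_4\}$. Hence, for a suitable ordering $f,g,h$ of $\xi,\xi',\xi''$, the elements of $\Pi$ in $y+\mathbb Zf+\mathbb Zg+\mathbb Zh$ are of the form
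$$o,\quad o+f,\quad o+f+g,\quad o+f+h,\quad o+f+g+h,\quad o+2f+g+h.$$
The hypotheses leave two possibilities: $y=o$ and $\xi=f$, or $y=o+f$ and $\xi''=f$. In both, (1) and (2) hold.
\end{proof}

\subsection{The connecting curve}

\begin{lemma}\label{curve}
Let $x\in\Lambda$, $\xi\in R$ and $0<m\le n=n(\xi)$, with $\xi$ positive if $m=n$. Suppose that $y^+=y_x+\xi$ and $y^+-\xi_m$ lie in $\Pi$, and that $y^+\pm\xi_i\notin\Pi$ for $0<i<m$. Then $x\sim x+\xi_1+\dots+\xi_m$.
\end{lemma}

\begin{proof}
\emph{Step 1: a chain of affine roots.} Write $\la_k$ for $\la_{x+\xi_1+\dots+\xi_k}$, so that $\la_0,\la_m\in X$. For $1\le k\le m$ we have $\la_k-\la_{k-1}=\beta_k^\vee$ for a root $\beta_k$ lifting $\xi_k$. Let $a_k$ be the affine root with gradient $\beta_k$ such that $a_k(\la_{k-1})=-1$ and $a_k(\la_k)=1$. Put $a_0=\ph a_1$, with gradient $\beta_0=\ph_0\beta_1$. We claim that
\begin{equation}\label{chain}
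\ph a_{k+1}=a_k\quad(0\le k<m),\qquad a_0(\la_0)=0,\qquad a_m(\ph\la_m)=0.
\end{equation}

For $1\le k\le m$ the element $\tau_k=\ph\la_k-\la_{k-1}$ is a lift of $y^+$. For $0<k<m$, the hypothesis and \eqref{crit} show that $\beta_k$ vanishes on $\tau_k$ and $\tau_{k+1}$. So it vanishes on their difference $\ph_0\beta_{k+1}^\vee-\beta_k^\vee$. These two coroots both lift $\xi_k$, so they have the same length and must be equal. Moreover $a_k(\ph\la_k)=a_k(\la_{k-1})=-1=a_{k+1}(\la_k)$. Hence $\ph a_{k+1}=a_k$.

Next, $a_0$ takes the values $-1$ and $1$ at $\ph\la_0$ and $\ph\la_1$. Both points differ from $\la_0$ by a minuscule cocharacter, so $a_0(\la_0)=0$. Comparing $\ph\la_m$ with $\la_{m-1}$ and $\la_m$ gives $a_m(\ph\la_m)=0$ in the same way.

\emph{Step 2: the curve.} Write $a_m=\beta_m+l$. For $z\in\kk$ put $u_m=u_{-\beta_m}(\e^l[z])$ and $u_k=\ph^{m-k}(u_m)\in U_{a_k}$, and let
$$v(z)=u_m\cdots u_1\,\la_0.$$
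Then $v(0)=\la_0$. Let $z\neq0$. By Lemma \ref{orbit}(1), $u_j$ commutes with $u_i'\in U_{-a_i}$ whenever $0<j-i<n$. Repeated use of \eqref{sl2} therefore gives
\begin{equation}\label{flip}
v(z)=u_m\cdots u_1\,\la_0=u_1'\cdots u_m'\,\la_m.
\end{equation}
The $u_k'$ extend to $z=\infty$ with value $1$. So $v$ extends to $\mathbb P^1$, with $v(\infty)=\la_m$.

It remains to show that $v=v(z)$ lies in $X$. Since $u_0$ fixes $\la_0$, the element $u_m\cdots u_0$ carries the pair $(\la_0,\ph\la_0)$, which has type $\mu$, to $(v,u_m\ph v)$. So it suffices to show that $u_m$ fixes $\ph v$. As in \eqref{flip},
$$\ph v=u_{m-1}\cdots u_0\,\ph\la_0=u_0'u_1'\cdots u_{m-1}'\,\ph\la_m.$$
By \eqref{chain}, $u_m$ fixes $\ph\la_m$. It commutes with $u_1',\dots,u_{m-1}'$. It also commutes with $u_0'$, and we are done, unless $m=n$ and $\beta_n-\beta_0$ is zero or a root.

\emph{Step 3: the remaining case.} Now $\beta_0$ is positive, so $\pair{\beta_0}\nu\ge0$. Suppose first that $\pair{\beta_0}\nu=0$. Let $H$ be generated by $M$ and the simple factor of $M_\nu$ containing $\beta_0$. The cocharacter $\tau=\ph\la_0-\la_0$ satisfies $\pair{\beta_0}\tau=-1$. With Lemma \ref{tau}(2), this shows that it is non-central on every simple factor of $H$. The points $\la_0,\la_n$ of $X^H_\tau(b)$ have the same image in $\pi_1(H)$, so Proposition \ref{basic} connects them.

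Suppose that $\pair{\beta_0}\nu>0$. Put $c=a_n-a_0$ and $\delta=\la_n-\la_0=\sum_{k=1}^n\beta_k^\vee$. By \eqref{chain},
$$c(e)=a_0(\ph^ne)-a_0(e)=n\pair{\beta_0}\nu>0,\qquad c(\la_0)=1-\pair{\beta_n}\delta.$$
As $\beta_n\in W_M\beta_0$, the function $c$ is a constant or an affine root of $M$. So $c\geq0$ on the closure of $\cc_M$.

If $\beta_n=\beta_0$, then $\ph_0$ permutes the $\beta_k$ cyclically, so $(\beta_n^\vee,\delta)=|\delta|^2/n>0$. The constant $c$ would then be both positive and $\le0$. Hence $c$ is an affine root of $M$. From $\pair{\beta_n}\delta\le1$ we get $n>d$, so $\Phi$ is simply laced and $u_nu_0'\in u_0'U_cu_n$. Since $u_n$ fixes $u_1'\cdots u_{n-1}'\ph\la_n$, it is enough to show that $U_c$ fixes each of the points
$$v_k=u_k\cdots u_1\,\ph\la_1=u_1'\cdots u_k'\,\ph\la_{k+1}\qquad(0\le k<n).$$

It fixes $v_0=\ph\la_1$. Assume that it fixes $v_{k-1}$. If $c+a_k$ is not an affine root, then $U_c$ commutes with $u_k$ and so fixes $v_k$. Otherwise the gradient of $c+a_k$ is $W_M$-conjugate to $\beta_k$, and
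$$(c+a_k)(\ph\la_k)=c(\ph\la_k)-1=c(\ph\la_{k+1})\geq0.$$
So $U_{c+a_k}$ fixes $\ph\la_k$. By Lemma \ref{orbit}(1) it commutes with $u_1',\dots,u_{k-1}'$, so it fixes $v_{k-1}$. As $U_cu_k\subset u_kU_{c+a_k}U_c$, the group $U_c$ fixes $v_k$.
\end{proof}

\subsection{Proof of Proposition \ref{moves}}

Write $y=y_x$ and $y^+=y+\xi$.

\begin{proof}[Proof of (1)]
Call a triple $(x,\xi,m)$ as in (1) a \emph{move} from $x$ to $x'=x+\xi_1+\dots+\xi_m$. We use induction on $m$, for all moves at once, and may assume $m>0$. Lemma \ref{orbit}(2), applied to $-\xi$ and $-\xi_m$ at $y^+$, gives $y^-:=y-\xi_m\in\Pi$. So $(x',-\xi,m)$ is a move from $x'$ to $x$. This \emph{reversal} exchanges $y^+$ and $y^-$.

If $y^+-\xi_i\in\Pi$ for some $0<i<m$, our move is the composite of $(x,\xi,i)$ and $(x+\xi_1+\dots+\xi_i,\,\xi_i,\,m-i)$. By induction and reversal we may therefore assume
\begin{equation}\label{nostop}
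y^+-\xi_i\notin\Pi,\qquad y^-+\xi_i\notin\Pi\qquad(0<i<m).
\end{equation}
Put
$$A^+=\{0<i<m:y^++\xi_i\in\Pi\},\qquad A^-=\{0<i<m:y^--\xi_i\in\Pi\}.$$
Reversal exchanges these sets. If one of them is empty, Lemma \ref{curve} applies. So assume that both are non-empty.

For $i\in A^\pm$, \eqref{orth} and \eqref{nostop} show that $\xi_i$ is not orthogonal to both $\xi$ and $\xi_m$. Hence $\xi$ is linked, and $d\mid i$ or $d\mid m-i$. If $d\mid m$, then $m=2d$, $n=3d$ and $A^+=\{d\}$, and $(x,\xi+\xi_d,d)$ is a shorter move from $x$ to $x'$. So let $d\nmid m$. Then $\xi$ and $\xi_m$ belong to different components. Lemma \ref{orbit}(4), applied at $y$ to $\xi$ and to $-\xi_m$, together with \eqref{orth}, gives
$$A^+\cup A^-=\{0<i<m: d\mid i\text{ or }d\mid m-i\}.$$

Suppose that $r\in A^+$ and $m-r\in A^-$ for some $r$. After reversal we may assume $d\mid r$. Put $\zeta=\xi+\xi_r\in R$. Then $n(\zeta)$ is $d$ if $n=2d$ and $3d$ if $n=3d$, so $m-r<n(\zeta)$. The elements $y+\zeta$, $y-\zeta_{m-r}$ and $y-\xi_m$ lie in $\Pi$. By \eqref{orth}, so do $y+\zeta-\zeta_{m-r}$ and $y+\zeta-\xi_m$. Thus $(x,\zeta,m-r)$ is a move from $x$ to
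$$x''=x'+(\xi_1+\dots+\xi_{m-r})-(\xi_1+\dots+\xi_r),$$
and $y_{x''}+\xi_{m-r}=y_{x'}+\xi_r=y+\zeta-\xi_m\in\Pi$. According to the sign of $2r-m$, either $(x'',\xi_{m-r},2r-m)$ or $(x',\xi_r,m-2r)$ is a move between $x''$ and $x'$. The two moves we have found are shorter than $m$, so $x\sim x'$.

If there is no such $r$, then $A^+$ and $A^-$ are disjoint and stable under $i\mapsto m-i$. So they contain distinct multiples $r\in A^+$ and $r'\in A^-$ of $d$, and $n=3d$. By \eqref{orth} and \eqref{nostop}, the elements $y+\xi+\xi_r$ and $y-\xi_{r'}$ lie in $\Pi$, while $y+\xi-\xi_{r'}$ and $y+\xi_r$ do not. This contradicts Lemma \ref{triality}(2).
\end{proof}

\begin{proof}[Proof of (2)]
We use induction on $n$. Suppose that
\begin{equation}\label{stop}
y+\xi_i\in\Pi\quad\text{and}\quad y+\xi_i-\xi_k\in\Pi\quad\text{for some }\xi_i\ne\xi_k.
\end{equation}
Replacing $\xi$ by $\xi_i$, which has the same orbit sum, we may assume $i=0<k<n$. The moves $(x,\xi,k)$ and $(x+\xi_1+\dots+\xi_k,\,\xi_k,\,n-k)$ then give the result. So assume that \eqref{stop} fails. By Lemma \ref{curve} we may also assume that $y+\xi+\xi_i\in\Pi$ for some $0<i<n$.

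Let $\tau$ lift $y$, and let $\gamma$ lift $\xi$ with $\pair\gamma\tau=-1$. The mean of $\pair{w\gamma}\tau$ over $w\in\cW$ is $\pair\gamma\nu\ge0$, so some term equals $1$. Hence $y-\xi_k\in\Pi$ for some $k$. If $\xi$ and $\xi_i$ were orthogonal, then $y+\xi_i$ would lie in $\Pi$, and $\xi_k$ would be orthogonal to one of $\xi$, $\xi_i$. By \eqref{orth} this would give \eqref{stop}.

So $\xi$ is linked and $d\mid i$. Let $\theta$ be the sum of the $\sigma^d$-orbit of $\xi$. Then $\theta\in R$ and $y+\theta\in\Pi$. This is clear if $n=2d$, and it is Lemma \ref{triality}(1) if $n=3d$. As $n(\theta)=d<n$ and $\theta_1+\dots+\theta_d=\xi_1+\dots+\xi_n$, we conclude by induction.
\end{proof}

\subsection{Proof of Proposition \ref{trans}}\label{sec-trans}

For $\tau,\tau'\in W\mu$ with $\tau'-\tau\in Q_H$, put
$$D(\tau,\tau')=\{\gamma\in\Phi_H:\pair\gamma\tau=-1,\ \pair\gamma{\tau'}=1\}.$$
Write $\tau'-\tau$ as a sum of as few coroots $\gamma_i^\vee$ of $H$ as possible. No two of them form an obtuse angle, so $\pair{\gamma_i}{\tau'-\tau}\geq2$. Thus
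\begin{equation}\label{decomp}
\tau'-\tau=\textstyle\sum_i\gamma_i^\vee\quad\text{with all }\gamma_i\in D(\tau,\tau').
\end{equation}

\begin{proof}[Proof of Proposition \ref{trans}]
Choose lifts $\tau,\tau'$ of $y_x,y_{x'}$. Then $\tau'-\tau\in Q_H$ and $(\tau'-\tau)^\flat=0$. We use induction on $|\tau'-\tau|$. If $\tau=\tau'$, then $z=x'-x$ is $\sigma$-invariant and we are done. Otherwise $D=D(\tau,\tau')$ is non-empty. If it contains a root $\gamma$ of $M$, we replace $\tau$ by the lift $s_\gamma\tau$, which is closer to $\tau'$. So assume that $D\cap\Phi_M=\emptyset$.

Choose $\gamma\in D$ such that $\omega=(\gamma^\vee)^\flat\neq0$ has maximal length. Let $\xi\in R$ be the class of $\gamma^\vee$, and put $\tau^+=\tau+\gamma^\vee\in W\mu$. Call $\eta\in\Phi_H$ a \emph{partner} if
$$(\eta^\vee)^\flat=\omega\qquad\text{and}\qquad\pair\eta{\tau'-\tau^+}<0.$$
There is a partner in $\cW\gamma$, since the mean of $(w\gamma^\vee,\tau'-\tau^+)$ over $w\in\cW$ is $-|\omega|^2$. For any partner $\eta$, the mean of $(w\gamma^\vee,\eta^\vee)$ is $|\omega|^2>0$. So some $\eta^\vee-w\gamma^\vee$ is zero or a coroot. It is killed by $\flat$, and hence lies in $Q_M$. Thus $\eta^\vee$ has class $\xi_m$ for some $0\le m<n(\xi)$.

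Suppose that a partner satisfies $\pair\eta{\tau^+}=1$. Then $\pair\eta{\tau'}\le0$. The element $\tau_1=\tau+\gamma^\vee-\eta^\vee$ lies in $W\mu$ and satisfies $(\tau_1,\tau')>(\tau,\tau')$, so it is closer to $\tau'$ than $\tau$ is. It lifts $y_{x_1}$ for $x_1=x+\xi_1+\dots+\xi_m$, and $x\sim x_1$ by Proposition \ref{moves}(1). We conclude by induction and \eqref{translate}. If a partner satisfies $\pair\eta{\tau'-\gamma^\vee}=-1$, the same argument applies with $x$ and $x'$ exchanged and with $-\gamma,-\eta$ in place of $\gamma,\eta$.

Let $\eta\in\cW\gamma$ be a partner of neither kind. Then $\pair\eta{\tau^+}=0$, $\pair\eta{\tau'}=-1$ and $\pair\eta{\tau'-\gamma^\vee}=0$. So $\pair\eta{\gamma^\vee}=-1$ and $\pair\eta\tau=1$. As $\gamma$ and $\eta$ have the same length, $\beta=\gamma+\eta$ is a root with coroot $\gamma^\vee+\eta^\vee$. It vanishes on $\tau$ and $\tau'$, so $s_\beta$ preserves $D$.

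We have $\pair\beta{\tau'-\tau^+}=-1$. By \eqref{decomp} there is $\gamma'\in D(\tau^+,\tau')$ with $k=-\pair\beta{\gamma'^\vee}\geq1$. The root $\gamma$ takes the value $1$ on $\tau^+$ and $\tau'$, and at most $1$ on $\tau^++\gamma'^\vee$ and $\tau'-\gamma'^\vee$. So it is orthogonal to $\gamma'$. Hence $\gamma'$ and $s_\beta\gamma'$ lie in $D$. The $\flat$-averages of their coroots differ by $2k\omega$, and both have length at most $|\omega|$. This forces $(\gamma'^\vee)^\flat=-\omega$. So $-\gamma'$ is a partner with $\pair{-\gamma'}{\tau^+}=1$, a case already treated.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}\label{sec-stab}

Fix $x\in\Lambda$ and a lift $\tau$ of $y_x$. By \eqref{translate}, the set $S=\{z\in\bar Q_G^\Gamma:x+z\sim x\}$ is a group. For $\alpha\in\Delta$ let $z_\alpha\in\pi_1(M)$ be the class of the sum of the $\sigma$-orbit of $\alpha^\vee$. Let $H\supset M$ be the standard Levi subgroup with $\Delta_H=\{\alpha:z_\alpha\in S\}$. Then $\bar Q_H^\Gamma\subset S$, and we must show that $H=G$.

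Suppose not. By Lemma \ref{tau}(3), the $H$-dominant element of $W_H\tau$ differs from $\mu$, so it is not dominant. Hence there are $\alpha\in\Delta\setminus\Delta_H$ and $\gamma\in W_H\alpha$ with $\pair\gamma\tau=-1$. It suffices to find $x'\sim x$ with
\begin{equation}\label{goal}
x'\equiv x\pm z_\alpha\pmod{\bar Q_H}.
\end{equation}
Indeed, Proposition \ref{trans} then gives $\pm z_\alpha+z\in S$ for some $z\in\bar Q_H^\Gamma$. So $z_\alpha\in S$, a contradiction.

Put $s=|\Gamma\alpha|$ and $\rho=\sigma^s$. The class $\xi\in R$ of $\gamma^\vee$ is positive, $y_x+\xi\in\Pi$, and $\xi\equiv\alpha^\vee$ modulo $\bar Q_H$. In particular $s\mid n(\xi)$. If $n(\xi)=s$, then Proposition \ref{moves}(2) gives \eqref{goal}. So assume that $n(\xi)>s$ for every choice of $\gamma$. Then $\rho$ has order $2$ or $3$ on the component of $\alpha$, and every $\rho$-fixed root in $W_H\alpha$ is non-negative on $\tau$.

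Let $\tilde\tau$ be the $\rho$-average of $\tau$. The shortest $w\in W_H$ such that $w^{-1}\tilde\tau$ is $H$-dominant is unique, hence fixed by $\rho$. Since $w^{-1}\gamma-\alpha$ is a sum of elements of $\Delta_H$, we get
$$\pair\gamma{\tilde\tau}\geq\pair{w\alpha}{\tilde\tau}=\pair{w\alpha}\tau\geq0.$$
So $\pair{\gamma'}\tau=1$ for one of the roots $\gamma'=\rho^{\pm1}\gamma$.

We claim that $\gamma'$ is orthogonal to $\gamma$. As $\tau+\gamma^\vee$ is minuscule and $\Phi$ is simply laced, the only alternative is $\pair{\gamma'}{\gamma^\vee}=-1$. If $\rho$ has order $3$, this gives $\gamma+\rho\gamma+\rho^2\gamma=0$, which is impossible for positive roots. If $\rho$ has order $2$, it fixes the vertex $\alpha$ of the Dynkin diagram, so it exchanges no two adjacent vertices. Normalize roots to have squared length $2$. The symmetric integral form $(v,\rho v')$ then takes even values $(\beta,\rho\beta)$ on the simple roots, and hence on $\gamma$. This proves the claim.

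Thus $\tau+\gamma^\vee$, $\tau-\gamma'^\vee$ and $\tau+\gamma^\vee-\gamma'^\vee$ lie in $W\mu$. Apply Proposition \ref{moves}(1) with $m=s$, to $\xi$ if $\gamma'=\rho^{-1}\gamma$ and to $-\rho\xi$ if $\gamma'=\rho\gamma$. This gives \eqref{goal}. \qed

\begin{thebibliography}{CKV}

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[CKV]{CKV} M. Chen, M. Kisin and E. Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. 151 (2015); arXiv:1307.3845.

\bibitem[GR]{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Ga]{Ga} Q. Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[GLX]{GLX} I. Gleason, D. G. Lim and Y. Xu, \emph{The connected components of affine Deligne-Lusztig varieties}, arXiv:2208.07195.

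\bibitem[Ha]{Ha} P. Hamacher, \emph{On the geometry of affine Deligne-Lusztig varieties for quasi-split groups}, arXiv:2012.09880.

\bibitem[HV]{HV} P. Hamacher and E. Viehmann, \emph{Irreducible components of minuscule affine Deligne-Lusztig varieties}, arXiv:1702.08287.

\bibitem[HZ]{HZ} X. He and R. Zhou, \emph{On the connected components of affine Deligne-Lusztig varieties}, Duke Math. J. 169 (2020); arXiv:1610.06879.

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985).

\bibitem[N1]{N1} S. Nie, \emph{Connected components of closed affine Deligne-Lusztig varieties in affine Grassmannians}, Amer. J. Math. 140 (2018); arXiv:1511.04677.

\bibitem[N2]{N2} S. Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, arXiv:1809.03683.

\bibitem[N3]{N3} S. Nie, \emph{Connectedness of affine Deligne-Lusztig varieties for unramified groups}, arXiv:2107.05205.

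\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996).

\bibitem[Ry]{Ry} H. J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. 9 (1957).

\bibitem[Vi]{Vi} E. Viehmann, \emph{Connected components of closed affine Deligne-Lusztig varieties}, Math. Ann. 340 (2008); arXiv:math/0607678.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}
\end{document}
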